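\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\begin{document}

\title{Entanglement entropy of exact ground states of weakly interacting Fermi and Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement entropies of the Bardeen-Cooper-Schrieffer (BCS) and Bogoliubov wave functions are known in closed form. We determine the same entropies for the exact ground states of weakly interacting lattice gases, rigorously, in the thermodynamic limit and in every dimension. For fermions with an on-site interaction $U$ of either sign and a bounded density of states at the Fermi level, the entropy per site between the two spin components is $\chi U^2\ln(1/U^2)+O\big(U^2\sqrt{\ln(1/U^2)}\big)$. Here $\chi$ is the fidelity susceptibility of the Fermi sea, which equals $1/(24\pi^2)$ for the half-filled chain. The BCS expression is exponentially small in $1/|U|$, so it accounts for a vanishing fraction of the entanglement. For bosons at large filling, the entropy per site between positive and negative momenta does converge to the Bogoliubov expression. The proofs assume no spectral gap, no long-range order and no convergence of perturbation theory.
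\end{abstract}

\maketitle

\section{Introduction}

The wave functions proposed by Bardeen, Cooper and Schrieffer (BCS) for paired fermions~\cite{BCS} and by Bogoliubov for a Bose-Einstein condensate (BEC)~\cite{Bog} are products over pairs of opposite momenta, and each factor is entangled. Guo, He and Chien~\cite{GHC} compared the Berry phases, algebraic structures and entanglement of the two states. For the entanglement entropy between the two spin components, and between the two halves of momentum space, they obtained
\begin{equation}\label{MF}
S_{\rm BCS}=\sum_k h(v_k^2),\qquad S_{\rm BEC}=\sum_{k_1>0}f(v_k^2).
\end{equation}
Here $v_k$ is the respective Bogoliubov coefficient, $h(x)=-x\ln x-(1-x)\ln(1-x)$, and $f(x)=(1+x)\ln(1+x)-x\ln x$. The fermionic expression is also discussed in Refs.~\cite{Puspus,DiTullio}. Both expressions are exact for the mean-field states. We ask whether they hold for the ground states of the interacting Hamiltonians which those states approximate.

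Beyond mean-field theory, the entropy has been studied by formal expansions and numerics. Ref.~\cite{BMV} showed that perturbation theory in a coupling $\lambda$ gives an entropy of order $\lambda^2\ln(1/\lambda^2)$, and Ref.~\cite{HMV} applied this to momentum modes of a Fermi gas. Ref.~\cite{Flynn} treated R\'enyi entropies of thin momentum shells to all orders. Ref.~\cite{Bacsi} recently examined the spin partition of the Hubbard chain through a Luttinger-liquid description and exact diagonalization. The perturbative formula expands at fixed volume about a nondegenerate state. If the volume is sent to infinity first, the Fermi sea is gapless and, for attractive interactions, unstable to pairing, so that derivation does not apply.

Rigorous information is available on momentum distributions. Ref.~\cite{Lapa} bounds the occupation of a Hubbard ground state at distance $|\xi|$ from the Fermi level by $O(|U|/|\xi|)$, and Ref.~\cite{OAI} gives the Bogoliubov distribution for the dilute hard-sphere gas. A momentum distribution, however, bounds an entanglement entropy only from above.

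Here we prove matching upper and lower bounds for both statistics. For fermions the result is Eq.~(\ref{mainF}). It establishes the perturbative leading term in the thermodynamic limit, and it shows that the first expression in Eq.~(\ref{MF}) is too small by an exponentially large factor. For bosons the result is Eq.~(\ref{mainB}), which shows that the second expression is asymptotically exact. To our knowledge neither statement has been proved before.

Several ingredients are borrowed. The fermionic argument applies the ground-state inequality used in Ref.~\cite{Lapa} to operators dressed by a coupled-cluster transformation~\cite{CK}. Similar cubic dressings occur in sum-of-squares bounds on energies~\cite{Hastings,GHNS}. The bosonic argument replaces the softest modes by classical fields, in the spirit of Ref.~\cite{LSY}. Both lower bounds use the superadditivity of coherent information, which is familiar from entanglement theory~\cite{CW}.

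The paper is organized as follows. Sec.~\ref{sec:F} treats the fermions and ends with a comparison to BCS theory. Sec.~\ref{sec:B} treats the bosons, and Sec.~\ref{sec:C} concludes. The operator estimates are proved in two Appendices.

\section{BCS superfluids}\label{sec:F}

Throughout the paper the lattice is a $d$-dimensional torus with $V=L^d$ sites, and $\int_k$ is the normalized integral over the Brillouin zone.

\subsection{Fermionic ground state}

We consider the Hubbard Hamiltonian
\begin{equation}\label{HF}
H=\sum_{k\sigma}\xi_kc^\dagger_{k\sigma}c_{k\sigma}+U\sum_x(n_{x\uparrow}-\nu)(n_{x\downarrow}-\nu)+j_L\sum_x(c_{x\uparrow}c_{x\downarrow}+{\rm h.c.}).
\end{equation}
The dispersion $\xi_k$ is a real, even trigonometric polynomial that takes both signs. We write $n^0_k$ for the indicator of $\xi_k<0$ and put $\nu=\int_kn_k^0$, so the subtractions only shift the chemical potential. The source $j_L$ is any real sequence tending to zero as $L\to\infty$. It may vanish, or it may be used to select a state with broken U(1) symmetry.

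Our one assumption is that the density of states is bounded at the Fermi level:
\begin{equation}\label{DOS}
\int_k\mathbf 1(|\xi_k|\le s)\le Cs\qquad(s>0).
\end{equation}
For nearest-neighbor hopping this holds at every partial filling in every dimension, except for the half-filled square lattice. Define
\begin{equation}\label{chi}
\chi=\int_k\int_p\int_q\frac{n^0_kn^0_p(1-n^0_{k+q})(1-n^0_{p-q})}{(\xi_{k+q}+\xi_{p-q}-\xi_k-\xi_p)^2}.
\end{equation}
This number is positive. It is finite because, by Eq.~(\ref{DOS}), the set where the sum of energies in the denominator is below $s$ has measure $O(s^3)$.

Let $u=|U|$ and $\ell=\ln(1/U^2)$. Let $\psi$ be any ground state of $H$ on Fock space with definite fermion parity, and let $S_\uparrow$ be the entropy of its spin-up component. Our first result is the following. \emph{There are constants $C,U_0>0$, depending only on $\xi$, such that for $0<u<U_0$}
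\begin{equation}\label{mainF}
\limsup_{L\to\infty}\left|\frac{S_\uparrow}{V}-\chi U^2\ell\right|\le CU^2\sqrt\ell .
\end{equation}
In the proof, $x\lesssim y$ means $x\le Cy$ with $C$ depending only on $\xi$. We take $u$ small and then $L$ sufficiently large, depending on $u$.

\subsection{Algebraic structure of the fermionic ground state}

Put $(\Phi_{1x},\Phi_{2x},\Phi_{3x},\Phi_{4x})=(c_{x\uparrow},c^\dagger_{x\uparrow},c_{x\downarrow},c^\dagger_{x\downarrow})$ and define $\bar\alpha$ by $\Phi_{\bar\alpha x}=\Phi_{\alpha x}^\dagger$. Let $K_1=K_3=\{\xi_k\ge0\}$ and $K_2=K_4=\{\xi_k<0\}$. The particle and hole operators
\begin{equation}
a_{\alpha k}=V^{-1/2}\sum_xe^{-ikx}\Phi_{\alpha x},\qquad k\in K_\alpha,
\end{equation}
are canonical and annihilate the Fermi sea $|0\rangle$. We assign them the regularized energies $e_k=|\xi_k|+U^2$. For large $L$, the fraction of momenta with $e_k\le s$ is $\lesssim s$ for every $s>0$.

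For a real multiplier $\varphi$ let
\begin{equation}
a_{\alpha x}(\varphi)=V^{-1/2}\sum_{k\in K_\alpha}\varphi(k)e^{ikx}a_{\alpha k},\qquad\|\varphi\|_2^2=V^{-1}\sum_k\varphi(k)^2 .
\end{equation}
We omit $\varphi$ when it equals $1$, and a superscript $t$ stands for $\varphi=e^{-te}$. Then $\Phi_{\alpha x}=a_{\alpha x}+a^\dagger_{\bar\alpha x}$. Up to a constant,
\begin{equation}
H=H_0-U^2\cN+UW+Q,\qquad W=\sum_x:\!\Phi^\dagger_{1x}\Phi^\dagger_{2x}\Phi^\dagger_{3x}\Phi^\dagger_{4x}\!:\,.
\end{equation}
Here $H_0=\sum e_ka^\dagger_{\alpha k}a_{\alpha k}$, $\cN=\sum a^\dagger_{\alpha k}a_{\alpha k}$, and normal ordering refers to $|0\rangle$. The on-site quadratic operator $Q$ contains the source and the finite-size correction to $\nu$, so its coefficients vanish as $L\to\infty$.

Let $W_+$ be the part of $W$ with four creation operators. The operator
\begin{equation}
Z=\int_0^\infty dt\sum_xa^{t\dagger}_{1x}a^{t\dagger}_{2x}a^{t\dagger}_{3x}a^{t\dagger}_{4x}
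\end{equation}
satisfies $[H_0,Z]=W_+$. In place of a Bogoliubov transformation we use
\begin{equation}
b_{\alpha x}(\varphi)=e^{-UZ}a_{\alpha x}(\varphi)e^{UZ}=a_{\alpha x}(\varphi)+UT_{\alpha x}(\varphi),\qquad T_{\alpha x}(\varphi)=[a_{\alpha x}(\varphi),Z].
\end{equation}
The series terminates because $Z$ contains only creation operators. The transformation is not unitary, but all the $b$'s anticommute exactly, and this is the property we need. Appendix~\ref{app:F} shows that for $|\varphi|\le1$
\begin{equation}\label{Tnorm}
\|T(\varphi)\|\lesssim\min(1,\ell\|\varphi\|_2),\qquad\|T^t\|\lesssim(1+t)^{-1/4},\qquad\|b(\varphi)\|\lesssim\|\varphi\|_2 .
\end{equation}

Let $\omega$ be the average of the state $\psi$ over lattice translations, and put $\|X\|_\omega=\omega(X^\dagger X)^{1/2}$. Define
\begin{equation}
M^2=\sum_\alpha\|b_{\alpha0}\|_\omega^2,\qquad\cE=\sum_\alpha\|b_{\alpha0}(\sqrt e)\|_\omega^2 .
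\end{equation}
By translation invariance both quantities are sums over momenta. Separating $e_k\le s$ from $e_k>s$ gives $M^2\lesssim s+\cE/s$, and hence $M^2\lesssim\cE^{1/2}$.

Since $\omega$ is a mixture of ground states, $\omega(X^\dagger[H,X])\ge0$ for every operator $X$. The Jacobi identity gives $[H_0,T]=-T(e)+[a,W_+]$. Therefore $[H,b_{\alpha0}]=-b_{\alpha0}(e)+R_\alpha$, with
\begin{equation}\label{R}
R_\alpha=-U[a_{\alpha0},W-W_+]+U^2[W,T_{\alpha0}]+U^2(a_{\alpha0}-3UT_{\alpha0})+[Q,b_{\alpha0}].
\end{equation}
Taking $X=b_{\alpha0}$ yields $\cE\le\sum_\alpha|\omega(b^\dagger_{\alpha0}R_\alpha)|$. In Appendix~\ref{app:F} we estimate the right-hand side and find
\begin{equation}\label{boot}
\cE\lesssim uM\cE^{1/2}+u^2(\ell\cE)^{1/2}+u\ell\cE+u^2M^2+u^4 .
\end{equation}
For small $u$ the first three terms can be absorbed by Young's inequality. This leaves $\cE\lesssim u^2M^2+u^4\ell\lesssim u^2\cE^{1/2}+u^4\ell$, so
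\begin{equation}\label{key}
\cE\lesssim u^4\ell .
\end{equation}
The dressed operators thus nearly annihilate every ground state, whatever order develops at the Fermi surface.

\subsection{Entanglement entropy of the fermionic ground state}

We begin with an inequality that serves for both statistics. Split a set of modes $A$ into disjoint sets $A_0,A_1,A_2,\dots$, and let $B_1,B_2,\dots$ be disjoint sets of modes outside $A$. Then
\begin{equation}\label{sand}
\sum_{i\ge1}\big[S(B_i)-S(A_iB_i)\big]\le S(A)\le S(A_0)+\sum_{i\ge1}S(A_i).
\end{equation}
The upper bound is subadditivity. For the lower bound let $A'=\bigcup_{i\ge1}A_i$ and $B'=\bigcup_{i\ge1}B_i$. Weak monotonicity gives $S(A)+S(A'B')\ge S(A_0)+S(B')\ge S(B')$. Strong subadditivity then gives $S(A'B')-S(B')\le\sum_i[S(A_iB_i)-S(B_i)]$~\cite{LR}. For fermions, $S$ is the entropy of the restriction to the algebra of the chosen modes, and strong subadditivity holds by Ref.~\cite{AM}. Weak monotonicity follows from it, because complementary sets of modes have equal entropies in a pure state of definite parity.

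We first dispose of the modes near the Fermi surface. Let $s_j=2^jU^2$ for $j\ge0$, and let $1_j$ be the indicator of the shell $s_j\le e_k<s_{j+1}$. Let $\eta$ be the value of $s_j$ in $[u,2u)$. We call a mode soft if $e_k<\eta$, and write $1_>$ for the indicator of the remaining modes.

By Eqs.~(\ref{Tnorm}) and (\ref{key}), the number of quanta per site in shell $j$ is $\lesssim u^4\ell/s_j+u^2\ell^2s_j$. The shell has $\lesssim s_j$ modes per site. Using subadditivity, $h(x)\lesssim x^{3/4}\le1$ and H\"older's inequality, we obtain
\begin{equation}\label{soft}
\frac{S(\text{soft modes})}{V}\lesssim\sum_{s_j<\eta}\left[\min\big(s_j,(u^4\ell)^{3/4}s_j^{-1/2}\big)+(u\ell)^{3/2}s_j\right]\lesssim u^2\sqrt\ell .
\end{equation}
The same bound holds for the soft modes of one spin.

The remaining modes are arranged on the lattice as follows. For each $\alpha$, put $\hat a_{\alpha k}=a_{\alpha k}$ if $k\in K_\alpha$ is not soft. For every other $k$, let $\hat a_{\alpha k}$ be an auxiliary fermion in its vacuum. Auxiliary modes with $\alpha=1,2$ are counted as spin up, which does not change $S_\uparrow$. The Fourier transforms $\hat a_{\alpha x}$ are canonical operators, four per site.

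Appendix~\ref{app:F} proves that these operators localize the dressing. There is a radius $r$, bounded by a power of $\ell$, such that $T_{\alpha x}(1_>)$ lies within $O(1/\ell)$ in operator norm of a polynomial in the $\hat a^\dagger_{\beta y}$ with $|y-x|\le r$.

Take a cube $\cB$ of side $\lceil r\ell^2\rceil$, with $m$ sites. Thus $m$ is bounded by a power of $\ell$. Write $Z$ in terms of the $\hat a^\dagger_{\alpha x}$ and the soft modes, and let $Z_\cB$ retain the monomials that contain only modes of $\cB$. Deleting the other monomials is a compression to the vacuum of the other modes, so it does not increase norms. For $x\in\cB$ it sends $T_{\alpha x}(1_>)$ to $T^\cB_{\alpha x}=[\hat a_{\alpha x},Z_\cB]$. Consequently
\begin{equation}\label{TB}
\|T_{\alpha x}(1_>)-T^\cB_{\alpha x}\|\lesssim1/\ell
\end{equation}
at sites farther than $r$ from the boundary. At the other sites, which form a fraction $O(\ell^{-2})$ of $\cB$, this norm is $\lesssim1$. Since $Z_\cB=\sum_{x\in\cB}\hat a^\dagger_{1x}T^\cB_{1x}$, we also have $\|Z_\cB\|\lesssim m$.

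The quantity $\|T_{1x}|0\rangle\|^2=\|Z|0\rangle\|^2/V$ is a Riemann sum for Eq.~(\ref{chi}), with the sum of energies $s$ replaced by $s+4U^2$. Because $s^{-2}-(s+4U^2)^{-2}\lesssim us^{-5/2}$, it equals $\chi+O(u)$. Also $\|T_{1x}-T_{1x}(1_>)\|\lesssim\ell\sqrt\eta$. Hence
\begin{equation}\label{ZB}
\|Z_\cB|0\rangle\|^2=\sum_{x\in\cB}\|T^\cB_{1x}|0\rangle\|^2=m\big[\chi+O(1/\ell)\big].
\end{equation}

We now compare the restriction $\rho_\cB$ of $\omega$ to the cube with the pure state $\phi=\cU|0\rangle$, where $\cU=\exp[-U(Z_\cB-Z_\cB^\dagger)]$ is unitary. In norm,
\begin{equation}
\cU\hat a_{\alpha x}\cU^\dagger=\hat a_{\alpha x}+UT^\cB_{\alpha x}+O(u^2m^2),\qquad\phi=(1-UZ_\cB)|0\rangle+O(u^2m^2).
\end{equation}
The auxiliary modes are empty, so Eq.~(\ref{key}) gives
\begin{equation}\label{hard}
\|\hat a_{\alpha x}+UT_{\alpha x}(1_>)\|_\omega=\|b_{\alpha x}(1_>)\|_\omega\le(\cE/\eta)^{1/2}\lesssim u^{3/2}\ell^{1/2}.
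\end{equation}
Together with Eq.~(\ref{TB}), this bounds the mean number of excitations above $\phi$:
\begin{equation}\label{q}
q=\sum_\alpha\sum_{x\in\cB}\|\cU\hat a_{\alpha x}\cU^\dagger\|_\omega^2\lesssim mu^2/\ell^2 .
\end{equation}
Subadditivity over the $4m$ rotated modes shows that the cube is nearly pure:
\begin{equation}\label{SB}
S(\rho_\cB)\le4m\,h(q/4m)\lesssim mu^2/\ell .
\end{equation}

Next consider the restriction $\rho_{\cB\sigma}$ to one spin. Let $1-p$ be its largest eigenvalue and $1-p'$ its vacuum probability. Eq.~(\ref{q}) implies $\langle\phi|\rho_\cB|\phi\rangle\ge1-q$. Splitting $\rho_\cB^{1/2}$ into its components along and orthogonal to $\phi$, we find for every projector $\Pi$ that
\begin{equation}\label{proj}
\big|(\Tr\rho_\cB\Pi)^{1/2}-\|\Pi\phi\|\big|\le2\sqrt q .
\end{equation}
Every term of $Z_\cB|0\rangle$ contains two quanta of each spin. The reduced matrix of $(1-UZ_\cB)|0\rangle$ is therefore the vacuum projector plus an orthogonal positive matrix of trace $u^2\|Z_\cB|0\rangle\|^2<1$.

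Apply Eq.~(\ref{proj}) to $\Pi=1-|v\rangle\langle v|$, where $v$ is a state of the spin-$\sigma$ modes of the cube. Minimizing over $v$ gives $p$, and choosing the vacuum gives $p'$. By Eqs.~(\ref{ZB}) and (\ref{q}), both numbers satisfy
\begin{equation}\label{p}
p,\,p'=mu^2\big[\chi+O(1/\ell)\big].
\end{equation}

Grouping all eigenvalues except the largest gives $S(\rho_{\cB\sigma})\ge h(p)$. For an upper bound, remove the coherences between the vacuum and its complement, which can only raise the entropy. The mean number $\bar n$ of spin-$\sigma$ quanta in the cube obeys $p'\le\bar n\lesssim mu^2$, by Eqs.~(\ref{hard}) and (\ref{Tnorm}). Subadditivity over $2m$ modes and $h(x)\le x(1-\ln x)$ then give
\begin{equation}
S(\rho_{\cB\sigma})\le h(p')+2mp'\,h\Big(\frac{\bar n}{2mp'}\Big)\le h(p')+\bar n(1+\ln2m).
\end{equation}
Since $\ln m\lesssim\ln\ell$, Eq.~(\ref{p}) yields
\begin{equation}\label{Sblock}
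S(\rho_{\cB\sigma})=mu^2\big[\chi\ell+O(\ln\ell)\big].
\end{equation}

Finally, tile the torus with such cubes, leaving $o(V)$ sites uncovered. In Eq.~(\ref{sand}), let $A_i$ and $B_i$ be the spin-up and spin-down modes of the $i$th cube. Then $A_0$ consists of the soft and the uncovered spin-up modes. Average the inequality over all translates of $\psi$, which have the same $S_\uparrow$. Entropy and conditional entropy are concave, so the block states may be replaced by $\rho_\cB$ in both bounds. Eqs.~(\ref{soft}), (\ref{SB}) and (\ref{Sblock}) give
\begin{equation}
\chi U^2\ell-CU^2\ln\ell\le\frac{S_\uparrow}{V}\le\chi U^2\ell+CU^2\sqrt\ell
\end{equation}
for large $L$. This proves Eq.~(\ref{mainF}).

\subsection{Comparison with the mean-field approach}

For $U<0$ the BCS gap equation reads $1/u=\int_k(2E_k)^{-1}$, with $E_k=(\xi_k^2+\Delta^2)^{1/2}$. By Eq.~(\ref{DOS}), its solution obeys $\Delta\lesssim e^{-c/u}$ for some $c>0$. With $v_k^2=(1-\xi_k/E_k)/2$ one has $h(v_k^2)\lesssim\min(1,|\Delta/\xi_k|^{3/2})$. Hence
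\begin{equation}
\lim_{L\to\infty}S_{\rm BCS}/V\lesssim\Delta\lesssim e^{-c/u},
\end{equation}
whereas the exact entropy per site is asymptotic to $\chi U^2\ln(1/U^2)$.

The proof locates the missing entanglement. It resides in rare fluctuations made of one particle-hole pair of each spin, which occur with density $\chi U^2$ and are spread over the whole band. The soft modes, which include the region of BCS pairing, contribute only to the remainder.

The constant $\chi$ is the fidelity susceptibility per site at $U=0$. For the half-filled chain, $\xi_k=-2\cos k$, Ref.~\cite{Venuti} evaluated Eq.~(\ref{chi}) as $1/(24\pi^2)$. The spin entanglement entropy per site of that model is therefore asymptotic to $U^2\ln(1/U^2)/(24\pi^2)$, for either sign of $U$.

\section{Bosonic BEC superfluids}\label{sec:B}

We turn to bosons. Symbols are redefined in this section, and constants may depend on the coupling $g$ and on $d$.

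\subsection{BEC ground state}

The Hamiltonian is
\begin{equation}
H=\sum_k\epsilon_ka^\dagger_ka_k+\frac g2\sum_xP_x^2,\qquad P_x=\frac{a_x^\dagger a_x-\rho}{\sqrt\rho},
\end{equation}
with $\epsilon_k=2\sum_{i=1}^d(1-\cos k_i)$ and fixed $g>0$. This is the Bose-Hubbard model with weak repulsion $g/\rho$ and with the chemical potential set for filling close to $\rho$. Let $\psi$ be a ground state on Fock space with a definite particle number. By the Perron-Frobenius theorem it is invariant under translations and inversion.

Let $A=\{k:0<k_1<\pi\}$, and put
\begin{equation}
E_k=\sqrt{\epsilon_k^2+2g\epsilon_k},\qquad v_k^2=\frac{\epsilon_k+g-E_k}{2E_k}.
\end{equation}
Our second result is the following. \emph{If $\rho\to\infty$ and $L\to\infty$ in any manner, then}
\begin{equation}\label{mainB}
\frac{S(A)}V\longrightarrow\int_{k\in A}f(v_k^2).
\end{equation}
In particular, the thermodynamic limit may be taken first. The statement includes $d=1$, where no condensate is expected in that limit.

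It suffices to prove Eq.~(\ref{mainB}) along a subsequence of any given sequence $(\rho,L)$, so we pass to subsequences freely. For two modes $a,b$, for $X=a+b^\dagger$ and for $\lambda>0$, a Bogoliubov transformation gives
\begin{equation}\label{two}
\lambda(a^\dagger a+b^\dagger b)+gX^\dagger X=F(\lambda)+\sqrt{\lambda^2+2g\lambda}\;\cN_\lambda,\qquad F(\lambda)=\sqrt{\lambda^2+2g\lambda}-\lambda .
\end{equation}
Here $\cN_\lambda$ counts quasiparticles. For $\lambda=\epsilon_k$ its vacuum is a two-mode squeezed state with entanglement entropy $f(v_k^2)$.

Let $n_k=\|a_k\psi\|^2$ and $s_k=\|P_k\psi\|^2$, where $P_k=V^{-1/2}\sum_xe^{-ikx}P_x$. Both are even in $k$. To bound the energy, fix a compact set $\cK\subset A$ bounded by two planes of constant $k_1$. Take the trial state in which $a_x=\sqrt\rho+c_x$, the pairs $\pm k$ with $k\in\cK$ are in their Bogoliubov vacua, and the other $c$ modes are empty. Since $P_x=c_x+c_x^\dagger+c_x^\dagger c_x/\sqrt\rho$, the terms beyond quadratic order cost $O(1/\rho)$ per site. Letting $\cK$ exhaust $A$ after taking the limit gives
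\begin{equation}\label{EB}
\limsup\frac1V\sum_k\Big(\epsilon_kn_k+\frac g2s_k\Big)\le\int_{k\in A}F(\epsilon_k).
\end{equation}

\subsection{Squeezed-state structure of the BEC ground state}

Squeezing is defined relative to a phase, and we cannot assume that a global phase exists. We therefore measure a local one. Put $\kappa=\rho^{-1/8}$ and project the modes with $|k|\le\kappa$ onto coherent states. The outcome is a classical field $z_x$, and the other modes are left in a pure state $\psi_z$. Let $\theta=\arg z_0$.

Consider a sequence of normalized wave packets $w$. We require that the Fourier transforms $\hat w$ be supported in a fixed compact subset of $A$, and that $\sum_x(1+|x|)|w_x|$ be bounded. Put $a(w)=\sum_x\bar w_xa_x$ and $P(w)=\sum_x\bar w_xP_x$. Then
\begin{equation}
n(w)=\|a(w)\psi\|^2=\frac1V\sum_k|\hat w(k)|^2n_k,\qquad s(w)=\|P(w)\psi\|^2=\frac1V\sum_k|\hat w(k)|^2s_k .
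\end{equation}
Let $\sigma$ be the state of the two modes $a=e^{-i\theta}a(w)$ and $b=e^{-i\theta}a(\bar w)$ in $\psi_z$, averaged over $z$. Its mean particle number is $2n(w)$, which is bounded by Eq.~(\ref{EB}).

Two-mode states with mean particle number below a fixed bound form a compact set in trace norm, and the entropy is continuous on this set~\cite{Wehrl}. We may thus assume $\sigma\to\sigma_\infty$. Appendix~\ref{app:B} proves that for every $\lambda>0$
\begin{equation}\label{unc}
\liminf\big[2\lambda\,n(w)+g\,s(w)\big]\ge F(\lambda)+\sqrt{\lambda^2+2g\lambda}\;\Tr\sigma_\infty\cN_\lambda .
\end{equation}

This inequality determines the momentum distribution. By Eq.~(\ref{EB}) we may assume that the measures $V^{-1}\sum_kn_k\delta_k$ and $V^{-1}\sum_ks_k\delta_k$ converge on $A$, when tested against continuous functions of compact support. Let $n(k)$ and $s(k)$ be the densities of the absolutely continuous parts of the limits. Applying Eq.~(\ref{unc}) to all smooth $\hat w$ gives, for almost every $k$,
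\begin{equation}
2\lambda\,n(k)+g\,s(k)\ge F(\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}
Eq.~(\ref{EB}) forces equality at $\lambda=\epsilon_k$ almost everywhere, and it excludes singular parts. The line on the left is then tangent to $F$ at $\epsilon_k$, so
\begin{equation}\label{nk}
n(k)=\tfrac12F'(\epsilon_k)=v_k^2,\qquad2\epsilon_kn(k)+g\,s(k)=F(\epsilon_k).
\end{equation}

\subsection{Entanglement entropy of the BEC ground state}

For the upper bound we use $S(A)\le\sum_{k\in A}f(n_k)$ and
\begin{equation}\label{tang}
f(n)\le tn-\ln(1-e^{-t})\qquad(t>0).
\end{equation}
On $\cK$ choose $t=\ln(1+v_k^{-2})$. By Eq.~(\ref{nk}), these modes contribute at most $\int_{k\in\cK}f(v_k^2)$ per site in the limit.

Outside $\cK$ choose $t=\beta\epsilon_k$. By Eq.~(\ref{EB}), the limiting contribution is at most $C\beta-\int_{k\in A\setminus\cK}\ln(1-e^{-\beta\epsilon_k})$. It vanishes when $\cK$ exhausts $A$ and then $\beta\to0$, because the singularity is integrable. This proves the upper bound in Eq.~(\ref{mainB}). The same estimate shows that the measured modes in $A$ have entropy $o(V)$.

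For the lower bound, let $A_>$ be the unmeasured part of $A$. The Araki-Lieb inequality $S(A)\ge S(A_>)-S(A\setminus A_>)$ and concavity give
\begin{equation}
S(A)\ge\mathbb E_z\,S(A_>)_{\psi_z}-o(V),
\end{equation}
where $\mathbb E_z$ averages over outcomes. Let $w_i$ be orthonormal packets in $\cK$. Apply Eq.~(\ref{sand}) to $\psi_z$, with $A_i$ the mode $w_i$ and $B_i$ the mode $\bar w_i$. Rotate each pair by the phase of $z$ at a site nearest to the center of $w_i$, which changes no entropy. Concavity of the conditional entropy then gives
\begin{equation}\label{lowB}
S(A)\ge\sum_i\big[S(b)-S(ab)\big]_{\sigma_i}-o(V).
\end{equation}
Here $\sigma_i$ is the averaged two-mode state defined above, for the packet $w_i$ translated to the origin.

We use smooth orthonormal packets of Meyer type~\cite{Daub}. Fix $\gamma>0$ and a large number $R$. Let $\varphi$ be real and smooth, supported in the centered cube of side $1+\gamma$, with $\sum_{j\in\mathbb Z^d}\varphi(y+j)^2=1$. Pack $\cK$ with disjoint cubes of side $2\pi(1+\gamma)/R$, leaving a volume that vanishes as $R\to\infty$. Put $J=\lfloor L/R\rfloor$ and $R'=L/J$. For the cube centered at $p$, define
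\begin{equation}
\hat w_{p,j}(k)=R'^{\,d/2}\,\varphi\Big(\frac{R'(k-p)}{2\pi}\Big)e^{-iR'k\cdot j},\qquad j\in\{0,\dots,J-1\}^d .
\end{equation}
Grouping the lattice momenta modulo $2\pi/R'$ shows that these packets are orthonormal. By Poisson summation they decay rapidly about $R'j$, uniformly in $j$ and $L$. Eq.~(\ref{unc}) therefore applies to any sequence of them.

Take $\lambda=\epsilon_p$. By Eq.~(\ref{nk}), the left side of Eq.~(\ref{unc}) is $F(\epsilon_p)+O(1/R)$, uniformly for $p\in\cK$. Every limit state thus has $\Tr\sigma_\infty\cN_{\epsilon_p}=O(1/R)$, so it approaches the squeezed vacuum as $R\to\infty$. By continuity of the entropy, each term of Eq.~(\ref{lowB}) is eventually at least $f(v_p^2)-\delta_R$, where $\delta_R\to0$ as $R\to\infty$. This holds uniformly in $j$, since we may select the worst $j$ for each $(\rho,L)$.

Each cube supplies $J^d=V[R^{-d}+o(1)]$ terms. Sending $R\to\infty$ after the limit gives
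\begin{equation}
\liminf\frac{S(A)}V\ge(1+\gamma)^{-d}\int_{k\in\cK}f(v_k^2).
\end{equation}
Letting $\gamma\to0$ and $\cK$ exhaust $A$ completes the proof of Eq.~(\ref{mainB}).

\section{Conclusion}\label{sec:C}

We have determined the leading entanglement entropy of the exact ground states of weakly interacting lattice Fermi and Bose gases in the thermodynamic limit. The two mean-field formulas of Ref.~\cite{GHC}, although parallel in form, behave differently. The bosonic formula is asymptotically exact, and it needs only a locally defined phase. The fermionic formula is exponentially smaller than the true entropy, which is asymptotic to $\chi U^2\ln(1/U^2)$ per site.

The results have some limits. The remainder in Eq.~(\ref{mainF}) exceeds the formal $O(U^2)$ of perturbation theory by a factor $\sqrt{\ln(1/U^2)}$, and Eq.~(\ref{mainB}) comes without a rate. Fermi levels with a divergent density of states and continuum gases are not covered. The proofs neither use nor establish superfluid order.

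\appendix

\section{Additional Results For The Fermionic Ground State}\label{app:F}

\subsection{Operator norms}

We have $a^t_{\alpha x}=\sum_yG^t_\alpha(x-y)\Phi_{\alpha y}$, where $G^t_\alpha(x)=V^{-1}\sum_{k\in K_\alpha}e^{ikx-te_k}$ is real and even. Counting momenta gives
\begin{equation}\label{G}
\|G^t_\alpha\|_\infty\le\|G_\alpha^t\|_2=\|a^t_{\alpha x}\|\lesssim(1+t)^{-1/2},
\end{equation}
where $\|\cdot\|_2$ is the $\ell^2$ norm in position space. Put $Y^t_{\alpha y}=\prod_{\beta\ne\alpha}a^{t\dagger}_{\beta y}$. Then
\begin{equation}\label{Trep}
T_{\alpha x}=\pm\int_0^\infty dt\sum_yG^t_\alpha(x-y)Y^t_{\alpha y}.
\end{equation}
For $T_{\alpha x}(\varphi)$, the Fourier transform of the displayed kernel is multiplied by $\varphi$. We claim that for any coefficients $F_y$
\begin{equation}\label{cubic}
\Big\|\sum_yF_yY^t_{\alpha y}\Big\|\lesssim\frac{\|F\|_2}{1+t}.
\end{equation}

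Call the operator on the left $X$. It suffices to bound $\{X^\dagger,X\}$. With $\Pi_\beta=a^{t\dagger}_{\beta y}a^t_{\beta z}$,
\begin{equation}
\{Y^{t\dagger}_{\alpha z},Y^t_{\alpha y}\}=\prod_{\beta\ne\alpha}\big[G^{2t}_\beta(z-y)-\Pi_\beta\big]+\prod_{\beta\ne\alpha}\Pi_\beta .
\end{equation}
The terms cubic in $\Pi$ cancel. Each remaining term has the form $\pm\Gamma(z-y)O_y^\dagger O_z$. Here $O$ is a product of $n\le2$ annihilation operators, with $\|O\|^2\lesssim(1+t)^{-n}$, and $\Gamma$ is a product of $3-n$ kernels $G^{2t}$.

The Fourier transform of $\Gamma$ is a convolution of $3-n$ functions with values in $[0,1]$ and means $\lesssim(1+t)^{-1}$. It is therefore $\lesssim(1+t)^{n-2}$. Thus $\sum_{y,z}\bar F_zF_y\Gamma(z-y)O_y^\dagger O_z$ has norm $\lesssim\|F\|_2^2(1+t)^{-2}$, which proves Eq.~(\ref{cubic}).

It follows that $\|T(\varphi)\|\lesssim\int_0^\infty dt\,\|\varphi e^{-te}\|_2/(1+t)$. Eq.~(\ref{Tnorm}) is obtained from this by using $\|e^{-te}\|_2\lesssim(1+t)^{-1/2}$, $e_k\ge U^2$ and $u\ell\lesssim1$.

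\subsection{Products of annihilation operators}

Let $\cE_j$ be the part of $\cE$ coming from shell $j$. There are $O(\ell)$ shells, so $\sum_j\cE_j^{1/2}\lesssim(\ell\cE)^{1/2}$. Put $\Theta=(\ell\cE)^{1/2}+uM$. Let $a$ and $b$ denote fields of arbitrary species and positions, each with its own superscript at least $t$. We claim
\begin{align}
\|ab\|_\omega&\lesssim\Theta,\label{ab}\\
\|aab\|_\omega&\lesssim\sum_je^{-ts_j}(s_j\cE_j)^{1/2}+\frac{uM}{(1+t)^{3/4}}\lesssim\cE^{1/2}+uM.\label{aab}
\end{align}

First consider products of $b$'s only. Decompose each factor into shells. Since the $b$'s anticommute, we may move a factor from the highest shell $j$ to the right, where it contributes $\|\cdot\|_\omega\le e^{-ts_j}(\cE_j/s_j)^{1/2}$. Each other factor, summed over the shells up to $j$ or up to $j-1$, has operator norm $\lesssim s_j^{1/2}$ by Eq.~(\ref{Tnorm}). Hence
\begin{equation}
\|bb\|_\omega\lesssim\sum_j\cE_j^{1/2},\qquad\|bbb\|_\omega\lesssim\sum_je^{-ts_j}(s_j\cE_j)^{1/2}.
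\end{equation}
The claims follow from $ab=bb-UTb$, $aab=bbb-UTbb-UaTb$, Eq.~(\ref{Tnorm}) and $\|b\|_\omega\le M$. We also note that $\|a\|_\omega\lesssim M+u$ and $\|aa\|_\omega\lesssim\Theta+u$.

\subsection{Proof of Eq.~(\ref{boot})}

Translation invariance is used in two ways. If $X_y$ is the translate of $X_0$, then
\begin{equation}\label{move}
\sum_yG^t_\alpha(y)\,\omega(b^\dagger_{\alpha0}X_y)=\omega(b^{t\dagger}_{\alpha0}X_0).
\end{equation}
Moreover, $K_{\bar\alpha}$ and $-K_\alpha$ are disjoint, so momentum conservation gives
\begin{equation}\label{zero}
\omega(b^{t\dagger}_{\alpha0}a^\dagger_{\bar\alpha k})=0 .
\end{equation}
We treat the four terms of Eq.~(\ref{R}) in order.

\emph{First term.} Let $J_{\alpha y}=[\Phi_{\alpha y},W]=\pm:\!\prod_{\beta\ne\alpha}\Phi^\dagger_{\beta y}\!:$. By Eq.~(\ref{move}) at $t=0$, we may replace $[a_{\alpha0},W-W_+]$ by $J_{\alpha0}$ with its pure creation part removed. Three types of monomial remain. For two of them the Cauchy-Schwarz inequality gives
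\begin{align}
|\omega(b^\dagger a^\dagger a^\dagger a)|&\le\|aab\|_\omega\|a\|_\omega\lesssim(\cE^{1/2}+uM)(M+u),\label{t1}\\
|\omega(b^\dagger a^\dagger aa)|&\le\|ab\|_\omega\|aa\|_\omega\lesssim\Theta(\Theta+u).\label{t2}
\end{align}

The third type is $a_\beta a_\gamma a_\delta$, where $\beta,\gamma,\delta$ are the three species other than $\bar\alpha$. Write $a_\delta=b_\delta-UT_\delta$ and $D_\gamma=\{a_\gamma,T_\delta\}$. Then
\begin{equation}
a_\beta a_\gamma T_\delta=T_\delta a_\beta a_\gamma+D_\gamma a_\beta-D_\beta a_\gamma+[a_\beta,D_\gamma].
\end{equation}
By Eq.~(\ref{Trep}), $D_\gamma$ is an integral of two creation operators against the kernel $G^t_\gamma G^t_\delta$. Hence $\|D_\gamma\|\lesssim\int_0^\infty dt\,(1+t)^{-2}\lesssim1$, and likewise for $D_\beta$. The last commutator is linear in the $a^\dagger_{\bar\alpha k}$ and drops out by Eq.~(\ref{zero}). The other three terms end in an annihilation operator, so
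\begin{equation}\label{t3}
|\omega(b^\dagger aaa)|\lesssim M\big[\cE^{1/2}+uM+u(M+u)\big].
\end{equation}

\emph{Second term.} Write $Y^t_{\alpha0}=A_1A_2A_3$, where $A_i=a^{t\dagger}_{\beta_i0}$. By Eqs.~(\ref{Trep}) and (\ref{move}), we must integrate $|\omega(b^{t\dagger}_{\alpha0}[W,A_1A_2A_3])|$ over $t$. Put $W_i=[W,A_i]$, $W_{ij}=\{W_i,A_j\}$ and $W_{123}=[W_{12},A_3]$. Then
\begin{align}
[W,A_1A_2A_3]={}&A_2A_3W_1-A_1A_3W_2+A_1A_2W_3\nonumber\\
&+A_3W_{12}-A_2W_{13}+A_1W_{23}+W_{123}.\label{exp}
\end{align}

We have $W_i=\sum_yG^t_{\beta_i}(y)J^\dagger_{\beta_iy}$. The $J_{\beta y}$ are bounded, odd, on-site operators, so they and their adjoints anticommute at different sites. Bounding $\{W_i^\dagger,W_i\}$ gives $\|W_i\|\lesssim\|G^t\|_2$. By Eq.~(\ref{aab}), the first line of Eq.~(\ref{exp}) contributes
\begin{equation}
\lesssim\int_0^\infty\frac{dt}{(1+t)^{1/2}}\Big[\sum_je^{-ts_j}(s_j\cE_j)^{1/2}+\frac{uM}{(1+t)^{3/4}}\Big]\lesssim\Theta .
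\end{equation}

Next, $W_{12}=\pm\sum_yG^t_{\beta_1}(y)G^t_{\beta_2}(y):\!\Phi_{\beta_3y}\Phi_{\alpha y}\!:$, and its kernel has $\ell^1$ norm $\lesssim(1+t)^{-1}$. For the pure creation monomial we move everything to the left and obtain
\begin{equation}
\|a_ya_yA_3^\dagger b^t\|_\omega\le\|A_3\|\,\|a_ya_yb^t\|_\omega\lesssim(1+t)^{-1/2}(\cE^{1/2}+uM).
\end{equation}
Every other monomial ends in an annihilation operator and gives $\lesssim(1+t)^{-1/2}M(M+u)$. The terms with $W_{13}$ and $W_{23}$ are bounded in the same way.

Finally, $W_{123}=\pm\sum_y\prod_iG^t_{\beta_i}(y)\,(a_{\alpha y}+a^\dagger_{\bar\alpha y})$, and its kernel has $\ell^1$ norm $\lesssim(1+t)^{-3/2}$. The creation part drops out by Eq.~(\ref{zero}), and the rest gives $\lesssim(1+t)^{-3/2}M(M+u)$. All these bounds are integrable in $t$, so
\begin{equation}\label{t4}
|\omega(b^\dagger_{\alpha0}[W,T_{\alpha0}])|\lesssim\Theta+M(M+u).
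\end{equation}

\emph{Third and fourth terms.} The third term contributes $\lesssim u^2M(M+u)$. For the fourth, $\|[Q,a^t]\|\le o(1)\|G^t\|_2$ as $L\to\infty$, so $\|[Q,Y^t]\|\le o(1)(1+t)^{-3/2}$. By Eq.~(\ref{move}) its contribution is $o(1)$, and hence at most $u^4$ for large $L$.

Multiply Eqs.~(\ref{t1}), (\ref{t2}) and (\ref{t3}) by $u$, multiply Eq.~(\ref{t4}) by $u^2$, and add the last two contributions. Using $u^3M\le u^2M^2+u^4$, we obtain Eq.~(\ref{boot}).

\subsection{Localization of the dressing}

On the infinite lattice, the Fourier transform of $G^t_\alpha$ is $\mathbf 1_{K_\alpha}e^{-te}$. Under a shift of $k$ by $\zeta$, the indicator changes only where $|\xi_k|\lesssim|\zeta|$. By Eq.~(\ref{DOS}), the squared $L^2$ norm of the change of the whole function is $\lesssim|\zeta|+t^2|\zeta|^2$. Average this bound over shifts of length at most $2/r$ along each axis and use Plancherel's identity. For $r\ge1$ this gives
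\begin{equation}\label{tail}
\|G^t_\alpha\mathbf 1_{|x|>r}\|_2\lesssim(1+t)\,r^{-1/2},
\end{equation}
where $|x|$ is the maximum norm. For fixed $r$ and bounded $t$ the bound holds on large tori as well, since the kernels converge pointwise and their norms converge.

We truncate Eq.~(\ref{Trep}) in three steps, with $\tau=\ell^2$, $r_1=\ell^6$ and $r_2=\ell^{10+6d}$.

First restrict the integral to $t\le\tau$. By Eq.~(\ref{cubic}), the error is $\lesssim\tau^{-1/2}$.

Then restrict the sum to $|y-x|\le r_1$. By Eqs.~(\ref{cubic}) and (\ref{tail}), the error is $\lesssim\tau r_1^{-1/2}$. The truncated kernel has $\ell^1$ norm $\lesssim r_1^{d/2}$.

Lastly replace each $a^t_{\beta y}$ in $Y^t$ by $\sum_{|z|\le r_2}G^t_\beta(z)\hat a_{\beta,y+z}$. This changes it by $\lesssim\eta^{1/2}+\tau r_2^{-1/2}$ in norm, where the first term accounts for the soft modes. The resulting error is $\lesssim\tau r_1^{d/2}(\eta^{1/2}+\tau r_2^{-1/2})$.

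Each of the three errors is $O(1/\ell)$, and so is $\|T_{\alpha x}-T_{\alpha x}(1_>)\|\lesssim\ell\eta^{1/2}$. The localization property therefore holds with $r=r_1+r_2$.

\section{Additional Results For The BEC Ground State}\label{app:B}

Here we prove Eq.~(\ref{unc}). Write $a_x=a_x^<+c_x$, where $a_x^<$ contains the modes $|k|\le\kappa$. Introduce an auxiliary boson in its vacuum for each such mode, with field $d_x$, and let $\Omega$ be the product of $\psi$ with this vacuum. The operators $z_x=a_x^<+d_x^\dagger$ commute with one another, with their adjoints, and with $c_y$ and $c_y^\dagger$. Their joint measurement realizes the projection onto coherent states. The commutator $[d_x,d_x^\dagger]=\mu$ is the fraction of measured modes, and $\mu\to0$.

The energy bound (\ref{EB}) gives
\begin{equation}\label{apri}
\|P_x\Omega\|\lesssim1,\quad\|c_x\Omega\|\lesssim\kappa^{-1}=\rho^{1/8},\quad\|(z_x-z_0)\Omega\|\lesssim|x|,\quad\|z_x\Omega\|\lesssim\sqrt\rho .
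\end{equation}
Since $z_x+c_x=a_x+d_x^\dagger$, we define
\begin{equation}\label{Pt}
\sqrt\rho\,\tilde P_x=(a_x^\dagger+d_x)(a_x+d_x^\dagger)-\rho=(|z_x|^2-\rho)+\bar z_xc_x+z_xc_x^\dagger+c_x^\dagger c_x .
\end{equation}
The first form gives $\sqrt\rho\,(\tilde P_x-P_x)\Omega=(a_x^\dagger d_x^\dagger+\mu)\Omega$, so $\|(\tilde P_x-P_x)\Omega\|\lesssim\sqrt\mu$.

Apply the second form at $x=0$ to $\Omega$, and take the inner product with $\operatorname{sign}(|z_0|^2-\rho)\Omega$. After moving $c_0^\dagger$ to the left, Eq.~(\ref{apri}) yields $\mathbb E_z\big||z_0|^2-\rho\big|\lesssim\rho^{5/8}$. Because $(|z_0|-\sqrt\rho)^2\le\big||z_0|^2-\rho\big|$, we conclude that
\begin{equation}\label{phase}
\big\|(z_x/\sqrt\rho-e^{i\theta})\Omega\big\|\lesssim(1+|x|)\rho^{-3/16}.
\end{equation}

Let $Y$ be a fixed finite matrix in the occupation basis of the modes $a=e^{-i\theta}a(w)$ and $b=e^{-i\theta}a(\bar w)$. For large $\rho$ these modes are unmeasured, so $Y$ is bounded and commutes with $z$. Decompose $c_x$ into its components along the two modes and an orthogonal part. The former give bounded operators when multiplied by $Y$, and the latter commutes with $Y$. Hence $\|c_xY\Omega\|\lesssim\rho^{1/8}$, with a constant depending on $Y$.

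Now multiply Eq.~(\ref{Pt}) by $\bar w_x/\sqrt\rho$, sum over $x$, and take the matrix element between $Y\Omega$ and $\Omega$.

The term $|z_x|^2-\rho$ sums to zero exactly. Its Fourier transform is supported in $|k|\le2\kappa$, where $\hat w$ vanishes for large $\rho$.

The term $c_x^\dagger c_x$ contributes $\lesssim\rho^{1/4-1/2}$.

In the two mixed terms we replace $z_x/\sqrt\rho$ by $e^{i\theta}$. In the term containing $c_x$, the difference is moved onto $Y\Omega$. In the term containing $c_x^\dagger$, that operator is moved onto $Y\Omega$. By Eq.~(\ref{phase}), the error is $\lesssim\rho^{1/8-3/16}\sum_x(1+|x|)|w_x|$, which tends to zero.

What remains is $\sum_x\bar w_x(e^{-i\theta}c_x+e^{i\theta}c_x^\dagger)=a+b^\dagger=X$. We have shown that $\langle Y\Omega,[P(w)-X]\Omega\rangle\to0$.

The operators $Y^\dagger X$ and $Y^\dagger Y$ are finite matrices, so their expectations converge to those in $\sigma_\infty$. From $\|P(w)\Omega-Y\Omega\|^2\ge0$ we obtain
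\begin{equation}
\liminf s(w)\ge2\operatorname{Re}\Tr\sigma_\infty Y^\dagger X-\Tr\sigma_\infty Y^\dagger Y .
\end{equation}
Lower semicontinuity gives $\liminf2n(w)\ge\Tr\sigma_\infty(a^\dagger a+b^\dagger b)$, so the right side of this inequality is finite. We may therefore let $Y$ run through the truncations of $X$, which gives $\liminf s(w)\ge\Tr\sigma_\infty X^\dagger X$. Adding the two bounds with weights $\lambda$ and $g$ and using Eq.~(\ref{two}) proves Eq.~(\ref{unc}).

\end{document}
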